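\documentclass[twocolumn,pre,10pt,aps]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Avalanche estimators for the random-field Ising model:\\
Response functions and disorder derivatives with nearly size-independent noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
High-precision studies of the random-field Ising model rely on a
zero-temperature fluctuation-dissipation and reweighting scheme
[Phys. Rev. E {\bf 93}, 063308 (2016)]. Its weak point is the derivative
with respect to the disorder strength, which determines the exponent $\nu$
and is estimated with a weight whose variance is proportional to the number
of spins $N=L^D$. We derive an exact formula in which the uniform mode of the
random field is integrated out sample by sample, so that derivatives become
sums over equilibrium avalanches. The estimator is unbiased for Gaussian,
double Gaussian and Poissonian fields, and costs $O(\log N)$ maximum-flow
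computations on average. For magnetic observables we prove that its variance
is at most of order $\sqrt N$ times the specific heat, up to a logarithm in
the Poissonian case. Under standard finite-size scaling, the number of samples
needed for a given relative error falls from $L^{D-2/\nu}$ to at most
$L^{\zeta}$, with $\zeta=\eta-\bar\eta/2+\max(0,-\alpha)/\nu$. With published
exponents, this is a reduction from $L^{1.55}$ to $L^{0.06}$ in three
dimensions and from $L^{1.71}$ to $L^{0.02}$ in four. In three dimensions the
extrapolation window grows from $L^{-1.5}$ to $L^{-0.76}$, which is almost the
whole critical region. All results are analytical.
\end{abstract}

\maketitle

\section{Introduction}

The random-field Ising model (RFIM) is the standard example of a phase
transition governed by quenched disorder~\cite{imry}. It orders in three
dimensions~\cite{bricmont}, and its critical behavior is attributed to a
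zero-temperature fixed point~\cite{bray,fisher}. Its ground states can be
found exactly, in polynomial time, through a mapping to maximum
flow~\cite{auriac,ogielski,middleton}.

On the numerical side, the present standard was set by Fytas and
Mart\'in-Mayor~\cite{fm13,fm16}. A ground state is a step function of the
parameters, so its derivatives cannot be averaged directly. Extending an
identity of Schwartz and Soffer~\cite{schwartz}, these authors transferred the
derivative to the probability density of the fields. This gave them connected
correlations, derivatives with respect to the disorder strength, and a
reweighting extrapolation. The same scheme underlies the later results in four
and five dimensions~\cite{d4,d5,review}.

The scheme serves some exponents much better than others. In $D=3$, at least
$10^7$ samples per size gave $\eta=0.5153(9)$ but only $\nu=1.38(10)$, a
difference that Ref.~\cite{fm16} traces to the computation of derivatives.
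For $N=L^D$ spins, the weight multiplying the observable has a variance of
order $N$, while the squared signal grows only as $L^{2/\nu}$. For the same
reason reweighting reaches a distance $N^{-1/2}$ from the simulated point, far
less than the width $L^{-1/\nu}$ of the critical region.

A separate line of work follows the ground state as a uniform field is
swept~\cite{frontera,liu}. The spins then flip in groups, called equilibrium
avalanches. Wu and Machta traced these discontinuities in the plane of field
and disorder strength~\cite{wu}, and Tarjus, Baczyk and Tissier expressed the
susceptibility through the avalanche statistics~\cite{tarjus}. In the theory
of stochastic simulation, integrating over part of the randomness before
differentiating is known as smoothed perturbation analysis, or conditional
Monte Carlo~\cite{gong,lecuyer}.

Here we combine these two ideas. We obtain an exact zero-temperature
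fluctuation-dissipation formula, Eq.~\eqref{eq:main}, which gives disorder
derivatives, connected propagators and the specific heat $C$ from one sweep
per sample. Our main result is that its variance is controlled by the specific
heat: the factor $N$ of the reweighting estimator, Eq.~\eqref{eq:old}, is
replaced by $\sqrt N\,C$, Eqs.~\eqref{eq:varG} and~\eqref{eq:varP}. These
inequalities hold for finite systems and assume nothing about the transition.
Under the usual scaling hypotheses they remove almost all of the size
dependence of the noise-to-signal ratio. To our knowledge, neither this
estimator of disorder derivatives nor the variance bounds have appeared
before.

The paper is arranged as follows. Section~\ref{sec:model} defines the model,
Sec.~\ref{sec:algo} describes the sweep and bounds its cost, and
Sec.~\ref{sec:obs} lists the observables. In Sec.~\ref{sec:problem} we bound
the noise of reweighting from below. The new formalism is derived in
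Sec.~\ref{sec:FD}. Scaling hypotheses enter only in Sec.~\ref{sec:quot}, and
their consequences are discussed in Sec.~\ref{sec:results}. We conclude in
Sec.~\ref{sec:summary}.

\section{Model and random-field distributions}
\label{sec:model}

We consider spins $S_x=\pm1$ on a periodic hypercubic lattice of $N=L^D$
sites, with
\begin{equation}
\mathcal H_H=-JB-\sum_x(h_x+H)S_x,\quad B=\sum_{\langle x,y\rangle}S_xS_y,
\end{equation}
and $J>0$. The physical system has $H=0$, and the uniform field is only a
computational device.

The fields $h_x$ are independent and follow one of the three laws of
Ref.~\cite{fm16}:
\begin{align}
&\text{Gaussian (G):} && h_x=\sigma g_x,\nonumber\\
&\text{double Gaussian (dG):} && h_x=h_R\tau_x+\sigma g_x,\\
&\text{Poissonian (P):} && \text{density } e^{-|h_x|/\sigma}/(2\sigma).\nonumber
\end{align}
Here $\sigma>0$, the $g_x$ are standard normal variables, and the $\tau_x$ are
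fair random signs. The control parameter $u$ is $\sigma$ for G and P, and
$h_R$ for dG.

The signs $\tau_x$ are part of the sample and stay fixed when the fields are
shifted. Let $w_x$ be the density of $h_x$ given $\tau_x$, and put
$W(h)=\prod_xw_x(h_x)$. In all cases $w_x\le1/(2\sigma)$. The logarithmic
derivative $\psi_x=-w_x'/w_x$ equals $g_x/\sigma$ for G and dG, and
$\mathrm{sgn}(h_x)/\sigma$ for P. It is a nondecreasing function of $h_x$.

\section{Zero-temperature algorithm}
\label{sec:algo}

We need the ground state $S(H)$ for all $H$. It is known to be monotone in
$H$~\cite{topkis,liu}, and we shall use a quantitative form of this fact.

Let $S\wedge S'$ and $S\vee S'$ be the sitewise minimum and maximum of two
configurations, and let $n(S,S')$ count the sites with $S_x>S'_x$. Checking
each bond gives $B(S\wedge S')+B(S\vee S')\ge B(S)+B(S')$. Hence, for $H<H'$,
\begin{multline}
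\mathcal H_H(S\wedge S')+\mathcal H_{H'}(S\vee S')\\
\le\mathcal H_H(S)+\mathcal H_{H'}(S')-2(H'-H)\,n(S,S').
\end{multline}
If $S$ lies at an energy $e$ above the ground state at $H$, and $S'$ at an
energy $e'$ above the ground state at $H'$, it follows that
\begin{equation}\label{eq:mono}
2(H'-H)\,n(S,S')\le e+e'.
\end{equation}

Taking $e=e'=0$ shows that each spin flips exactly once as $H$ increases, at a
field $H_x$. The sites sharing a flipping field form an \emph{avalanche} $A$,
of size $|A|$ and field $H_A$. The avalanches partition the lattice.

With probability one, exactly two ground states coexist at each $H_A$, namely
the states $S_A^-$ and $S_A^+$ just before and after the avalanche. Indeed, a
tie between three configurations imposes two independent linear equations on
the numbers $h_x+H$. Eliminating $H$ leaves at least one nontrivial equation
for the $h_x$.

The parametric algorithm of Gallo, Grigoriadis and Tarjan finds all avalanches
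within the worst-case time bound of one push-relabel
computation~\cite{ggt}. Since worst-case bounds say little about typical
samples, we also count calls to an arbitrary solver. We use the
line-intersection test of Refs.~\cite{eisner,frontera}, combined with
bisection.

Start from $[-H_{\max},H_{\max}]$, with $H_{\max}=2DJ+\max_x|h_x|+1$, at whose
ends all spins are aligned. Given an interval and the ground states at its
ends, proceed as follows.
\begin{enumerate}
\item Freeze the spins on which the two states agree. If none is left, stop.
\item Find the field $H^*$ at which the two states have equal energy, and
compute the ground state at $H^*$. If it has that same energy, the free spins
form one avalanche with field $H^*$. Record it and stop.
\item Otherwise compute the ground state at the midpoint of the interval, and
repeat on both halves.
\end{enumerate}
Step 2 is correct because the ground-state energy is concave in $H$. The
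intervals of one generation have disjoint sets of free spins. A whole
generation therefore amounts to two maximum-flow problems on at most $N$
sites. The recursion ends once the intervals are shorter than the smallest gap
$\delta_{\min}$ between distinct $H_A$.

This gap is rarely small, by an argument in the style of the isolation
lemma~\cite{mvv}. Fix two sites $x\ne y$ and all fields except $h_x$. If
$H_y\ne H_x$, then $H_y$ is the flipping field of $y$ in one of the two
systems with $S_x$ pinned. These two values do not depend on $h_x$.

Moreover, $h_x=b(H_x)-H_x$, where $2b(H)$ is the difference between the
minimal energies with $S_x=+1$ and $S_x=-1$, omitting the field term at $x$.
The function $b(H)-H$ does not depend on $h_x$ and has slope at most $N$ in
absolute value. Thus $0<|H_x-H_y|<\epsilon$ confines $h_x$ to two intervals of
length $2N\epsilon$. Summing over pairs,
\begin{equation}
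\mathrm{Prob}(\delta_{\min}<\epsilon)\le N^3\epsilon/\sigma .
\end{equation}
The mean number of generations is therefore $O(\log N)$, and so is the mean
number of maximum-flow computations per sweep.

\section{Observables}
\label{sec:obs}

An overline denotes the average over samples, and
$\|X\|_q=(\overline{|X|^q})^{1/q}$. We define
\begin{equation}
m_k=\frac1N\sum_xe^{ik\cdot x}S_x,\qquad Z_k=\sum_xe^{ik\cdot x}\psi_x,
\end{equation}
and write $m=m_0$, $Z=Z_0$. The moment bounds for Gaussian variables and for
sums of random signs give, for $q\ge2$,
\begin{equation}\label{eq:Zq}
\|Z\|_q\le\sqrt{qN}/\sigma,\qquad \|Z_k\|_q\le2\sqrt{qN}/\sigma .
\end{equation}

The connected propagator $G_{xy}$ is the response of $\overline{S_x}$ to an
extra field at $y$, and $\chi_k$ is its Fourier transform. The disconnected
and connected susceptibilities are computed in Ref.~\cite{fm16} from
\begin{equation}\label{eq:chiold}
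\chi_k^{\rm(dis)}=N\overline{|m_k|^2},\qquad
\chi_k=\overline{\mathrm{Re}\,(Z_{-k}m_k)} .
\end{equation}
The two correlation lengths are functions of these quantities at $k=0$ and at
the smallest nonzero wave vector. At $k=0$ we drop the subscript and put
$U_{22}=\chi^{\rm(dis)}/\chi^2$. In general, an observable $F(S,h)$ will be a
real polynomial in the spins and the $\psi_x$.

The specific heat is minus the second derivative of the mean ground-state
energy per spin:
\begin{equation}\label{eq:Cdef}
C=\frac1N\,\partial_J\overline B\ \ (\text{G, P}),\quad
C=\frac1N\,\partial_{h_R}\overline{\textstyle\sum_x\tau_xS_x}\ \ (\text{dG}).
\end{equation}
For G and P, the $\sigma$-derivative of the bond energy per spin, used in
Refs.~\cite{hartmann,fm16}, is $J^2C/\sigma$.

\section{Problems with the reweighting approach}
\label{sec:problem}

For a function $F$ of the spins, the method of Ref.~\cite{fm16} reads
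\begin{equation}\label{eq:score}
\partial_u\overline F=\overline{(F-c)\,\mathcal D},\qquad
\mathcal D=\partial_u\ln W,
\end{equation}
where the constant $c$ may be chosen freely. No choice of $c$ removes the
factor $N$ from the noise, as we now show.

The variable $\sigma\mathcal D$ is a sum of $N$ independent centered terms:
$g_x^2-1$ for G, $\tau_xg_x$ for dG, and $|h_x|/\sigma-1$ for P. Each has
variance at least one. By the Berry--Esseen theorem there is a numerical
constant $K_0$ such that the event $\sigma|\mathcal D|<\epsilon\sqrt N$ has
probability at most $\epsilon+K_0/\sqrt N$.

Let $K=\overline{(F-\overline F)^4}/(\mathrm{Var}\,F)^2$. Then
$\|F-c\|_4^4\le8K\|F-c\|_2^4$ for every $c$. Choose $\epsilon=1/(64K)$ and
suppose $N\ge(64K_0K)^2$. The above event has probability at most $1/(32K)$,
so by the Cauchy--Schwarz inequality it carries at most half of
$\overline{(F-c)^2}$. Its complement gives
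\begin{equation}\label{eq:old}
\overline{(F-c)^2\mathcal D^2}\ \ge\
\frac{N\,\mathrm{Var}\,F}{2^{13}K^2\sigma^2}.
\end{equation}
The same argument applies with $Z$ in place of $\mathcal D$.

Finite differences~\cite{hartmann} avoid the weight $\mathcal D$, but they are
biased. Since $F$ changes by jumps, their variance diverges when the step is
sent to zero.

\subsubsection{Toy model}

Let all spins be rigidly locked together, with Gaussian random fields and a
fixed uniform field $N^{-1/2}$. Then $m=\mathrm{sgn}(\sigma z+1)$, where
$z=N^{-1/2}\sum_xg_x$. The derivative $\partial_\sigma\overline m$ does not
depend on $N$. However, $\mathcal D$ contains $N-1$ modes that have no effect
on $m$, and they contribute at least $2(N-1)\mathrm{Var}(m)/\sigma^2$ to the
variance of the estimator~\eqref{eq:score}.

If we first integrate over $z$ and then differentiate, no noise is left. In
the actual model the other modes do matter, but the integral over the uniform
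mode can still be done exactly, because the sweep provides the integrand.

\section{Fluctuation-dissipation formalism}
\label{sec:FD}

For a given sample, define
\begin{equation}\label{eq:phi}
\phi(H)=\frac{W(h+H)}{\int dH'\,W(h+H')},
\end{equation}
where $h+H$ means that every field is shifted by $H$. This is the conditional
density of the uniform mode given all the other modes. Hence, if $H$ is drawn
from $\phi$, then $h+H$ is again a correctly distributed sample. Also
$\phi'(H)=-Z(H)\phi(H)$, with $Z(H)$ evaluated on the shifted fields.

Let us add a term $-\lambda V$ to the Hamiltonian, where $V$ depends only on
the spins and the signs $\tau_x$. Call the new ground state $S_\lambda(H)$.
The perturbed mean of $F$ is $\overline F_\lambda=\overline{I(\lambda)}$, with
\begin{equation}
I(\lambda)=\int dH\,\phi(H)\,F\big(S_\lambda(H),h+H\big).
\end{equation}

We first show that the derivative at $\lambda=0$ commutes with the sample
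average. Put $v=\max V-\min V$ and $d=|\lambda|v$. The unperturbed excitation
energy of $S_\lambda(H)$ is at most $d$, so Eq.~\eqref{eq:mono} yields
\begin{equation}
S(H-d)\le S_\lambda(H)\le S(H+d).
\end{equation}
The ground state can thus change only within a distance $d$ of one of the
$H_A$. There are at most $N$ of them, and therefore
\begin{equation}
|I(\lambda)-I(0)|\le4Nv|\lambda|\,\sup_{H,S}\phi(H)|F(S,h+H)| .
\end{equation}
The supremum is bounded by a polynomial in the fields for G and dG, and by a
constant for P [see Eqs.~\eqref{eq:phiG} and~\eqref{eq:phiP}]. Dominated
convergence applies.

Next we compute $I'(0)$. For small $\lambda$ only $S_A^-$ and $S_A^+$ compete
near $H_A$, since all other states have a positive excitation energy there.
Write
\begin{equation}
\Delta_AF=F(S_A^+,h+H_A)-F(S_A^-,h+H_A),
\end{equation}
so that $\Delta_Am=2|A|/N$. The perturbed energy difference between the two
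states is $-2|A|(H-H_A)-\lambda\Delta_AV$. The jump therefore moves to
\begin{equation}
H_A(\lambda)=H_A-\lambda\,\frac{\Delta_AV}{2|A|},
\end{equation}
which is a Clausius--Clapeyron relation. Provided that $F(S,h+H)$ is
continuous in $H$ at the jumps that move, summing over avalanches gives
\begin{equation}\label{eq:main}
\boxed{\ \partial_\lambda\overline F_\lambda\big|_{0}
=\overline{\hat R(F,V)}\ }
\end{equation}
with the estimator
\begin{equation}\label{eq:R}
\hat R(F,V)=\sum_A\phi(H_A)\,\frac{\Delta_AF\,\Delta_AV}{2|A|}.
\end{equation}
The continuity condition is automatic unless $F$ contains the Poissonian
$\psi_x$. That case is settled in Sec.~\ref{sec:P}.

The form $\hat R$ is symmetric and nonnegative in every sample. It plays the
role that the thermal covariance divided by $T$ plays at $T>0$. Taking $F=S_x$
and $V=S_y$ and Fourier transforming, we find
$\chi_k=\overline{\hat\chi_k}$, with
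\begin{equation}\label{eq:chinew}
\hat\chi_k=\frac2N\sum_A\frac{\phi(H_A)}{|A|}
\Big|\sum_{x\in A}e^{ik\cdot x}\Big|^2,\quad 0\le\hat\chi_k\le\hat\chi .
\end{equation}
Integration by parts gives $\hat\chi=\int dH\,\phi Zm$. Thus $\hat\chi$ is a
conditional average of the estimator in Eq.~\eqref{eq:chiold}, and its
variance is never larger.

Taking $F=V$ gives $C=\overline{\hat C}$, with
\begin{equation}\label{eq:Cnew}
\hat C=\frac1N\sum_A\phi(H_A)\frac{(\Delta_AV)^2}{2|A|}.
\end{equation}
Here $V=B$ or $V=\sum_x\tau_xS_x$, according to Eq.~\eqref{eq:Cdef}. For any
other $V$ we keep the notation $C=\overline{\hat C}$.

We can now bound the noise. Let $\Lambda_A=|\Delta_AF|/\Delta_Am$. The
Cauchy--Schwarz inequality for the sum over avalanches gives, in every sample,
\begin{equation}\label{eq:CS}
\hat R(F,V)^2\le\hat C\,Y,\qquad
Y=\sum_A\phi(H_A)\,\Lambda_A^2\,\Delta_Am .
\end{equation}
The gain comes from two facts. The mean of $\hat C$ is the specific heat. And
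since no spin flips back, the jumps in $Y$ obey the sum rule
$\sum_A\Delta_Am=2$.

\subsection{Gaussian distribution}

With $g_{\rm av}=N^{-1}\sum_xg_x$, Eq.~\eqref{eq:phi} becomes
\begin{equation}\label{eq:phiG}
\phi(H)=\sqrt{\frac{N}{2\pi\sigma^2}}\,
\exp\Big[-\frac{N(H+\sigma g_{\rm av})^2}{2\sigma^2}\Big].
\end{equation}
At fixed $h/\sigma$ the physical ground state depends only on $J/\sigma$. If
$F$ is a function of $S$ and $h/\sigma$, an unbiased estimator of
$\partial_\sigma\overline F$ is therefore
\begin{equation}\label{eq:Dsigma}
\hat F'=-\frac J\sigma\,\hat R(F,B).
\end{equation}
An explicit power of $\sigma$, as in $Z_k$, is differentiated separately.

Suppose that $\Lambda_A\le\Lambda_0$ for all avalanches. For instance,
$\Lambda_0=2$ for $F=|m_k|^2$ and $\Lambda_0=4$ for $F=m^4$. Then
$Y\le2\Lambda_0^2\max\phi$, and averaging Eq.~\eqref{eq:CS} gives
\begin{equation}\label{eq:varG}
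\boxed{\ \overline{\hat R(F,V)^2}\le\sqrt{\frac2\pi}\,
\frac{\Lambda_0^2}{\sigma}\,\sqrt N\,C\ }
\end{equation}
for every $L$, $J$ and $\sigma$. Note that $|B|\le DN$ implies
$\int_0^\infty C\,dJ\le2D$. Integrated over the coupling, the second moment is
thus $O(\sqrt N)$ without any information on the critical point.

\subsection{Poissonian distribution}
\label{sec:P}

In this case
\begin{equation}\label{eq:phiP}
\phi(H)\propto\exp\Big[-\frac1\sigma\sum_x|h_x+H|\Big].
\end{equation}
The normalization is a sum of elementary integrals once the $h_x$ are sorted.
Since $|(\ln\phi)'|\le N/\sigma$, we have $\phi\le N/(2\sigma)$.
Equation~\eqref{eq:Dsigma} is unchanged.

Observables containing $\psi_x$ jump at $h_x+H=0$. We use them only with
$V=B$. A coincidence $h_x+H_A=0$ requires
$|A|h_x-\sum_{y\in A}h_y=J\Delta_AB/2$. This has probability zero unless
$A=\{x\}$ and $\Delta_AB=0$, in which case the jump does not move. The
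continuity condition for Eq.~\eqref{eq:main} is therefore met.

The maximum of $\phi$ is now random, so we bound $Y$ differently. The argument
works for all three distributions, and it also keeps track of the small size
of the critical magnetization.

Let $\Lambda(H)$ be the largest $\Lambda_A$ with $H_A$ between $0$ and $H$, or
zero if there is none. For $H_A>0$ we have
$\phi(H_A)\le\int_{H_A}^\infty dH\,\phi|Z|$, and similarly for $H_A<0$.
Inserting this in $Y$ and summing over avalanches first,
\begin{equation}
Y\le\int dH\,\phi(H)\,|Z(H)|\,\Lambda(H)^2\,|m(H)-m(0)| .
\end{equation}
Regard $H$ as drawn from $\phi$, and include it in the norms. Both $h$ and
$h+H$ are then correctly distributed. For any $p>1$, the inequalities of
Jensen and H\"older, with Eq.~\eqref{eq:Zq}, give
\begin{equation}
\|Y\|_p\le\frac{4\sqrt{pN}}{\sigma}\,\|\Lambda\|_{4p}^2\,\|m\|_{4p}.
\end{equation}

The perturbations of interest satisfy $|\Delta_AV|\le2\kappa|A|$, with
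$\kappa=2D$ for $B$, and $\kappa=1$ for $Nm$ and $\sum_x\tau_xS_x$. The bound
$\phi\le N/(2\sigma)$ holds for all three laws, so
$\hat C\le\kappa^2N/\sigma$. With $1/p+1/p'=1$, it follows that
$\|\hat C\|_{p'}\le C^{1-1/p}(\kappa^2N/\sigma)^{1/p}$. One more use of
H\"older's inequality, in Eq.~\eqref{eq:CS}, yields
\begin{multline}\label{eq:varP}
\overline{\hat R(F,V)^2}\le\frac{4\sqrt{pN}}{\sigma}\,
C^{1-1/p}\Big(\frac{\kappa^2N}{\sigma}\Big)^{1/p}\\
\times\|\Lambda\|_{4p}^2\,\|m\|_{4p}.
\end{multline}
For bounded $\Lambda$, the choice $p=\ln N$ makes this
$O\big(\sqrt{N\ln N}\max(C,1)\big)$.

The norms of $\Lambda$ reduce to ordinary averages at $H=0$. Monotonicity of
the spins gives, for $H'$ between $0$ and $H$,
\begin{equation}
|m_k(H')|\le|m_k(0)|+|m(H)-m(0)| .
\end{equation}
The same holds with $Z_k$ and $Z$, because $\psi_x$ is monotone. Since
$|\Delta_Am_k|\le\Delta_Am$, we obtain
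\begin{align}
F&=|m_k|^2: & \|\Lambda\|_q&\le2\|m_k\|_q+4\|m\|_q,\label{eq:L1}\\
F&=\mathrm{Re}(Z_{-k}m_k): & \|\Lambda\|_q&\le4\sqrt{qN}/\sigma .\label{eq:L2}
\end{align}

\subsection{Double Gaussian distribution}

Given the signs $\tau_x$, the fields are Gaussian, and Eq.~\eqref{eq:phiG}
holds as it stands. Changing $h_R$ at fixed $g_x$ and $\tau_x$ is precisely a
perturbation with $V=\sum_x\tau_xS_x$. The estimator of
$\partial_{h_R}\overline F$ is
\begin{equation}
\hat F'=\sum_A\phi(H_A)\,\Delta_AF\,\frac1{|A|}\sum_{x\in A}\tau_x ,
\end{equation}
and both Eqs.~\eqref{eq:varG} and~\eqref{eq:varP} apply. Connected observables
need no correction term, since their $\psi_x=g_x/\sigma$ is held fixed.

\subsection{Extrapolation window}

Reweighting is valued because one run gives a continuous curve. The present
formalism does so too. To cover $u_0\le u\le u_0+\delta$, give each of $n$
independent samples its own parameter $u_s$, uniform in this interval. Measure
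$F_s$ at $u_0$ and $\hat F'_s$ at $u_s$, and put
\begin{equation}
\hat F(u)=\frac1n\sum_{s=1}^n\Big[F_s+\delta\,\Theta(u-u_s)\,\hat F'_s\Big],
\end{equation}
where $\Theta$ is the step function. The mean of the second term is
$\int_{u_0}^u\partial_{u'}\overline F\,du'$, so $\hat F(u)$ is unbiased at
every $u$.

The error can be bounded on the whole interval at once. Replacing the centered
second terms by the uncentered ones, multiplied by independent random signs,
costs at most a factor $4$ in the mean squared supremum (symmetrization).
After ordering the samples by $u_s$, the signed partial sums form a
martingale, and Doob's inequality costs another factor $4$. Therefore
\begin{equation}\label{eq:window}
\overline{\sup_u\big|\hat F(u)-\overline F(u)\big|^2}
\le\frac2n\Big[\mathrm{Var}\,F+16\,\delta^2\sup_u\overline{\hat F'^2}\Big].
\end{equation}
For G and dG with bounded $C$ and $\Lambda$, the error stays of order
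$n^{-1/2}$ up to $\delta\sim N^{-1/4}$. The window found in Ref.~\cite{fm16}
is $\delta\sim N^{-1/2}$.

\section{Quotients method}
\label{sec:quot}

The quotients method~\cite{ballesteros} extracts $\nu$ from the ratio of the
$u$-derivatives of a correlation length on lattices $L$ and $2L$. The required
inputs are the susceptibilities~\eqref{eq:chiold} and their derivatives. For
an unbiased estimator, a relative error $\varepsilon$ is reached with
$\rho/\varepsilon^2$ samples, where $\rho$ is its variance divided by its
squared mean.

To convert our inequalities into powers of $L$, we make the following standard
finite-size scaling assumptions in the critical region. They refer to the two
wave vectors in use, and $\sim$ and $\lesssim$ allow factors $L^{o(1)}$.
\begin{enumerate}
\item $C\lesssim L^{\alpha_+/\nu}$, where $\alpha_+=\max(\alpha,0)$ accounts
for the regular background.
\item $\|m_k\|_q\sim L^{-\beta/\nu}$ for each fixed $q\ge2$, and
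$\chi_k\sim L^{2-\eta}$. The exponent $\bar\eta$ is defined by
$2\beta/\nu=D-4+\bar\eta$.
\item A $u$-derivative multiplies either susceptibility by $L^{1/\nu}$, with
$\nu>2/D$.
\item $|m_k|^2$ is not self-averaging: its standard deviation is
$\sim L^{-2\beta/\nu}$.
\end{enumerate}

Take $F=|m_k|^2$, for which the squared signal is $L^{(2-4\beta)/\nu}$.
Assumptions 2 and 4 give $K\sim1$ in Eq.~\eqref{eq:old}. The second moment of
the reweighting estimator is then at least $L^{D-4\beta/\nu}$, which dominates
the squared signal. Hence
\begin{equation}\label{eq:rhoold}
\rho_{\rm reweighting}\gtrsim L^{D-2/\nu}.
\end{equation}

For the avalanche estimator, insert Eq.~\eqref{eq:L1} in Eq.~\eqref{eq:varP}.
As $p$ may be taken arbitrarily large,
$\overline{\hat F'^2}\lesssim L^{D/2+(\alpha_+-3\beta)/\nu}$. Hence
\begin{equation}\label{eq:rhonew}
\rho_{\rm avalanche}\lesssim L^\zeta,\qquad
\zeta=\frac D2+\frac{\alpha_++\beta-2}{\nu}.
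\end{equation}
Assumption 4 is not needed for this bound. With the modified hyperscaling
relation $2-\alpha=(D-\theta)\nu$ and
$\theta=2+\eta-\bar\eta$~\cite{bray,fisher}, the exponent becomes
\begin{equation}\label{eq:zeta}
\zeta=\frac{2\eta-\bar\eta}{2}+\frac{\max(0,-\alpha)}{\nu}.
\end{equation}

For the derivative of the connected susceptibility, Eq.~\eqref{eq:L2} gives in
the same way $\rho\lesssim L^{\zeta+2\eta-\bar\eta}$. By
Eq.~\eqref{eq:window}, the curve $\chi_k^{\rm(dis)}(u)$ is obtained to fixed
relative accuracy, with $L^{o(1)}$ samples, over a window
\begin{equation}
\delta\sim L^{-1/\nu-\zeta/2}.
\end{equation}

Finally, take $F=m$ and $V=Nm$ in Eq.~\eqref{eq:varP}. Then $\Lambda\le1$ and
$C=\chi$, so that $\overline{\hat\chi^2}/\chi^2\lesssim\sqrt{U_{22}}$. For the
estimator $Zm$ of Eq.~\eqref{eq:chiold}, the same ratio is $\gtrsim U_{22}$,
by Eq.~\eqref{eq:old} with $Z$ in place of $\mathcal D$.

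\section{Results and Discussion}
\label{sec:results}

\begin{table}
\caption{\label{tab:exp}Exponents of the noise-to-signal ratio of
$\partial_u\chi_k^{\rm(dis)}$ and of the inverse extrapolation window, for
reweighting (RW) and avalanche (AV) estimators. The inputs
$(\nu,\eta,2\eta-\bar\eta)$ are the published central values
$(1.38,0.5153,0.0026)$~\cite{fm16}, $(0.8718,0.1930,0.0322)$~\cite{d4} and
$(0.626,0.055,0.058)$~\cite{d5}. The exponent $\alpha$ is taken from
hyperscaling.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
 & \multicolumn{2}{c}{Noise} & \multicolumn{2}{c}{Window} & Critical region\\
$D$ & RW & AV & RW & AV & $1/\nu$\\
\hline
3 & 1.55 & 0.06 & 1.50 & 0.76 & 0.72\\
4 & 1.71 & 0.02 & 2.00 & 1.16 & 1.15\\
5 & 1.81 & 0.03 & 2.50 & 1.61 & 1.60\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:exp} evaluates these formulas. In all three dimensions the
required number of samples becomes almost independent of $L$, and the
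extrapolation covers almost the whole critical region. In $D=3$, varying $\nu$
within its quoted error moves $\zeta$ between $0.001$ and $0.16$, while the
reweighting exponent stays above $1.4$.

A second moment cannot be smaller than the squared mean. The second moment of
our estimator is therefore within a factor $L^{\zeta+o(1)}$ of that of any
unbiased estimator.

The small value of $\zeta$ has a simple interpretation. The field needed to
trigger a system-wide avalanche is of order
$\|m\|_2/\chi=\sqrt{U_{22}/N}$. The weight $\phi$ has width $\sigma/\sqrt N$.
Since $U_{22}\sim L^{2\eta-\bar\eta}$ grows very slowly, a sweep has a good
chance of meeting such an avalanche. The shift of that avalanche with $u$ is
then computed exactly, whereas reweighting must infer it from a weak
correlation with a sum of $N$ random terms.

The number of maximum-flow computations needed for the derivative is reduced
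by a factor
\begin{equation}
\frac{\rho_{\rm reweighting}}{\rho_{\rm avalanche}\ln N}\gtrsim
L^{D/2-(\beta+\alpha_+)/\nu},
\end{equation}
which is $L^{1.49}$ in three dimensions. This power is about $2500$ at
$L=192$, the largest size of Ref.~\cite{fm16}. We have not run simulations,
and the actual saving at a given size also involves amplitudes and the cost of
the sweep.

Three further limitations should be stated. The method reduces statistical
errors and leaves corrections to scaling untouched. It requires $\sigma>0$,
which excludes strictly bimodal fields. Lastly, Eq.~\eqref{eq:Cnew} gives the
specific heat as a sum of positive terms with no finite difference, but we
have not proved that it is less noisy than the reweighting estimate of $C$.

\section{Summary and outlook}
\label{sec:summary}

We have shown that first derivatives of ground-state averages in the RFIM are
exact sums over the avalanches of a uniform-field sweep. The sweep costs
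$O(\log N)$ maximum-flow computations on average. For magnetic observables the
variance is bounded in terms of $\sqrt N\,C$, in place of the factor $N$ of
reweighting. Under finite-size scaling this removes nearly all of the
size-dependent noise from the measurement of $\nu$, and widens the
extrapolation window to nearly the full critical region.

Equations~\eqref{eq:main} and~\eqref{eq:varG} do not use the lattice geometry.
They hold for any graph with nonnegative couplings and independent Gaussian
fields of equal variance and arbitrary means. After reversing the spins of one
sublattice, this includes diluted antiferromagnets with a small Gaussian noise
added to the applied field. It would also be interesting to restrict
Eq.~\eqref{eq:Cnew} to large avalanches. We expect this to remove the regular
background of the specific heat, so that $\alpha$ could be measured with two
lattice sizes rather than the three used in Ref.~\cite{fm16}.

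\end{document}
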